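\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title{A Positivstellensatz for Reversible Reaction Networks}
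\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the polynomial vector fields on the positive orthant which, after a
polynomial change of time, come from a reversible reaction network with mass-action
kinetics. The criterion is a sign condition on initial forms. It holds for all
endotactic networks, so endotactic, weakly reversible and reversible systems have
exactly the same phase portraits. The proof rests on a Positivstellensatz for modules
over an algebra with an Archimedean semiring. A companion theorem treats networks
with one linkage class. As an application we characterize the sets of positive steady
states of weakly reversible systems without conservation laws. Up to isomorphism,
every non-empty compact real algebraic set occurs.
\end{abstract}

\section{Introduction}

Weak reversibility is the central hypothesis of chemical reaction network theory.
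Much is known about its consequences: a weakly reversible mass-action system has a
positive steady state in each compatibility class \cite{boros}, and a proof of its
permanence has recently been given in \cite{openai}. Less is known about the inverse
problem, which asks for the dynamics that such systems can have. For arbitrary
networks the vector fields were characterized by H\'ars and T\'oth \cite{harstoth}.
For weakly reversible networks a given vector field can be tested by a finite
computation \cite{cjy}, but this does not tell us which phase portraits or which sets
of steady states occur.

The same question arises for the two neighbouring classes. Reversible networks form a
smaller one. The endotactic networks of Craciun, Nazarov and Pantea \cite{cnp} form a
larger one, and they generate strictly more vector fields \cite{abcj}. To our
knowledge it has not been decided whether they also generate more phase portraits.

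Here we solve the inverse problem for all three classes up to a change of time, that
is, up to multiplication of the vector field by a polynomial with nonnegative
coefficients. Such a factor does not affect the orbits in the positive orthant. We
call a polynomial vector field $f$ \emph{inward} if, for each direction $u$ with
$\ip{u}{f}\neq0$, the $u$-leading part of $\ip{u}{f}$ and all its initial forms are
negative on the orthant. Our main result (Theorem~\ref{main}) says that $f$ is inward
if and only if some multiple $pf$ is the vector field of a \emph{reversible} network.
One can take for $p$ a product of binomials $1+x^v$. Endotactic systems are inward, so
the three classes coincide up to a change of time. In the absence of conservation
laws, the strongly endotactic systems of \cite{gms} correspond in the same way to
reversible networks with one linkage class (Theorem~\ref{connected}).

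The second part of the paper concerns steady states. Boros, Craciun and Yu \cite{bcy}
found reversible systems with a curve of positive steady states. Their curves are zero
sets of a factor common to all right-hand sides, which raises the question whether
such a factor is unavoidable. We describe all sets of positive steady states of weakly
reversible systems without conservation laws (Theorem~\ref{steady}). Compactness is
not sufficient, but each non-empty compact real algebraic set has an isomorphic copy
which occurs. For three or more species, a common factor can be avoided unless the set
itself forces one (Proposition~\ref{coprime}).

The earlier work closest to our main result is that of Craciun \cite{craciun} and of
Craciun and Deshpande \cite{cd}. They showed that weakly reversible and endotactic
systems, like reversible ones, can be embedded into toric differential inclusions.
This places the velocity at each point in a suitable cone, but it does not produce a
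network with constant rates. The passage from pointwise information to a polynomial
identity is the task of a Positivstellensatz. We use the Archimedean
Positivstellensatz for semirings \cite{krivine}, in the form \cite[Theorem~3.3]{ss}
which admits infinitely generated algebras, and extend it to modules. Related
local-global principles for modules are due to Einsiedler, Mouat and Tuncel \cite{emt}
and to Burgdorf, Scheiderer and Schweighofer \cite{bss}. The scalar model for our
criterion is Handelman's theorem on positive multipliers \cite{handelman}. The
preorders of monomials in the proof are algebraic relatives of the tiers of
\cite{anderson} and the jets of \cite{gms}. State-dependent changes of time have been
used before to search for realizations \cite{hs}.

The plan of the paper is this. Section~\ref{basic} fixes the terminology, and
Section~\ref{modules} contains the Positivstellensatz for modules. The main theorem is
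proved in Section~\ref{reversible} and its version for one linkage class in
Section~\ref{linkage}. Steady states are treated in Section~\ref{states}. The final
Section~\ref{applications} gives an explicit example and some consequences for the
dynamics.

\smallskip

In all that follows, $\Omega$ is the {\bf open positive orthant} $(0,\infty)^n$ and
$\cL$ is the {\bf algebra of real Laurent polynomials} in $x_1,\dots,x_n$. Background
on reaction networks can be found in \cite{feinberg}, and on real algebra in
\cite{marshall}.

\section{Definitions and Preliminary Facts}\label{basic}

Let $\cP$ be the set of non-zero elements of $\cL$ with nonnegative coefficients. A
\emph{vector field} is an element of $\cL^n$. Let $f=\sum_y x^yc_y$ be a non-zero
element of $\cL$ or $\cL^n$, and let $\supp f$ be the set of $y\in\ZZ^n$ with
$c_y\neq0$. For $u\in\RR^n$ we put
\[
  \deg_u f\coloneqq\max_{y\in\supp f}\ip{u}{y},
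  \qquad
  \ini_u f\coloneqq\sum_{\ip{u}{y}=\deg_u f}x^yc_y .
\]
For $0\neq h\in\cL$ we have $\deg_u(hf)=\deg_uh+\deg_uf$ and
$\ini_u(hf)=(\ini_uh)(\ini_uf)$. Further, $\ini_\omega\ini_uf=\ini_{u+\epsilon\omega}f$
for all small $\epsilon>0$.

\begin{definition}
A \emph{network} is a finite set of \emph{reactions} $y\to y'$, where
$y,y'\in\ZZ^n$ and $y\neq y'$, together with \emph{rate constants} $k_{y\to y'}>0$.
Its \emph{field} is
\[
  F=\sum_{y\to y'}k_{y\to y'}\,x^y\,(y'-y)\in\cL^n .
\]
The points $y,y'$ are the \emph{complexes}, and the \emph{reaction vectors} $y'-y$
span the \emph{stoichiometric subspace}. The network is called\\
$\bullet$\, \emph{reversible} if it contains $y'\to y$ whenever it contains $y\to y'$.\\
$\bullet$\, \emph{weakly reversible} if each reaction lies on a directed cycle.\\
$\bullet$\, \emph{endotactic} if, for each $u\in\RR^n$ and each reaction $y\to y'$ with
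$\ip{u}{y'-y}>0$, there is a reaction $z\to z'$ with $\ip{u}{z'-z}<0$ and
$\ip{u}{z}>\ip{u}{y}$.\\
$\bullet$\, \emph{strongly endotactic} if it is endotactic and, for each $u$ not
orthogonal to the stoichiometric subspace, some reaction $z\to z'$ with
$\ip{u}{z'-z}<0$ maximizes $\ip{u}{z}$ among all reactions.\\
$\bullet$\, \emph{connected} if its graph is connected, that is, if there is one
linkage class.\\
$\bullet$\, \emph{full} if its stoichiometric subspace is $\RR^n$, that is, if there
are no conservation laws.
\end{definition}

The associated \emph{mass-action system} is the equation $\dot x=F(x)$ on $\Omega$, and
its \emph{positive steady states} are the zeros of $F$ in $\Omega$. A
\emph{compatibility class} is a non-empty intersection of $\Omega$ with a translate of
the stoichiometric subspace. Weakly reversible networks are endotactic: on a cycle
through $y\to y'$, take a reaction which leaves the set where $\ip{u}{\cdot}$ is
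maximal.

As in \cite{bcy}, we interpret multiplication of fields on the level of networks.
Translating a network by $w\in\ZZ^n$ multiplies its field by $x^w$. The union of two
networks, with the rate constants of common reactions added, gives the sum of the
fields. Hence, for $p\in\cP$, the product $pF$ is the field of the union of the
translates by the points of $\supp p$. In chemistry one requires the complexes to lie in
$\NN_0^n$. This can always be achieved by a translation, so negative exponents are only
a convenience.

\begin{definition}
A vector field $f$ is \emph{inward} if for all $u\in\RR^n$ with $\ip{u}{f}\neq0$ we have
\begin{equation}\label{inward}
  \big(\ini_\omega\ini_u\ip{u}{f}\big)(r)<0
  \quad\textup{for all }\omega\in\RR^n\textup{ and }r\in\Omega .
\end{equation}
\end{definition}

Initial forms of elements of $\cP$ belong to $\cP$. Therefore, if $p\in\cP$, then $f$
is inward if and only if $pf$ is.

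\begin{lemma}\label{easy}
Let $F$ be the field of an endotactic network and let $u\in\RR^n$.
\begin{enumerate}
\item $\ip{u}{F}=0$ if and only if $u$ is orthogonal to the stoichiometric subspace.
Otherwise $\deg_u\ip{u}{F}$ is the maximum of $\ip{u}{y}$ over the reactions with
$\ip{u}{y'-y}\neq0$.
\item $F$ is inward.
\item If the network is reversible, then its set of complexes and $\supp F$ have the
same convex hull.
\end{enumerate}
\end{lemma}

\begin{proof}
Only reactions with $\ip{u}{y'-y}\neq0$ contribute to $\ip{u}{F}$. If there are any,
then those with maximal $\ip{u}{y}$ satisfy $\ip{u}{y'-y}<0$. Their contributions
cannot cancel, and $-\ini_u\ip{u}{F}\in\cP$. This gives (i) and (ii). For (iii), let $y$
be a vertex of the convex hull of the complexes. At least one reaction starts at $y$,
and the vectors of these reactions lie in an open half-space. Hence $y\in\supp F$.
\end{proof}

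Let $\A$ be a commutative unital $\RR$-algebra. A \emph{semiring} of $\A$ is a subset
$\cS$ which contains $[0,\infty)$ and is closed under sums and products. It is
\emph{Archimedean} if for each $a\in\A$ there is a $\lambda>0$ with $\lambda\pm a\in\cS$.
It suffices to check this for generators of $\A$ \cite[Lemma~2.4]{ss}. We write
$X(\A,\cS)$ for the set of unital algebra homomorphisms $\chi\colon\A\to\RR$ which are
nonnegative on $\cS$. If $\cS$ is Archimedean, this is a compact Hausdorff space in the
topology of pointwise convergence.

Two known results will be used. The first is the \emph{Archimedean Positivstellensatz
for semirings}. Neither $\A$ nor $\cS$ has to be finitely generated.

\begin{proposition}\label{archpos}
Let $\cS$ be an Archimedean semiring of $\A$ and let $a\in\A$. If $\chi(a)>0$ for all
$\chi\in X(\A,\cS)$, then $a\in\epsilon+\cS$ for some $\epsilon>0$.
\end{proposition}

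\begin{proof}
See \cite[Theorem~3.3]{ss} or \cite[Theorem~5.4.4]{marshall}.
\end{proof}

The second is the \emph{existence theorem of Boros}.

\begin{proposition}\label{existence}
A weakly reversible mass-action system has a positive steady state in each
compatibility class.
\end{proposition}

\begin{proof}
This is the main theorem of \cite{boros}.
\end{proof}

\section{Modules over Algebras with Archimedean Semirings}\label{modules}

Let $\cS$ be an Archimedean semiring of $\A$ such that $X\coloneqq X(\A,\cS)$ is
non-empty, and let $\M$ be a finitely generated $\A$-module. For $\chi\in X$, a
\emph{$\chi$-functional} is a linear map $L\colon\M\to\RR$ with $L(ag)=\chi(a)L(g)$ for
all $a\in\A$ and $g\in\M$.

\begin{theorem}\label{modulepos}
Let $(g_i)_{i\in I}$ be a family which generates $\M$, and let $f\in\M$. Suppose that
$L(f)>0$ whenever $\chi\in X$ and $L$ is a non-zero $\chi$-functional with
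$L(g_i)\geq0$ for all $i\in I$. Then there is a finite set $J_0\subseteq I$ such that,
for every finite $J$ with $J_0\subseteq J\subseteq I$, there exist $\epsilon>0$ and
$a_i\in\epsilon+\cS$ with
\[
  f=\sum_{i\in J}a_ig_i .
\]
\end{theorem}

\begin{proof}
Fix a finite set $I_0\subseteq I$ such that the $g_i$, $i\in I_0$, generate $\M$. We
consider representations $f=\sum_{i\in J}b_ig_i$ with $b_i\in\A$ and finite
$J\supseteq I_0$. Call one \emph{positive at $\chi$} if $\chi(b_i)>0$ for all $i\in J$.

First we show that for each $\chi\in X$ there is a representation which is positive at
$\chi$. The space $\M/(\ker\chi)\M$ has finite dimension, and its dual consists of the
$\chi$-functionals. By the hypothesis and the separation theorem, the class of $f$ is an
interior point of the convex cone generated by the classes of the $g_i$. So this cone
contains the class of $f-\delta\sum_{i\in I_0}g_i$ for some $\delta>0$. Hence there are a
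finite set $J\supseteq I_0$ and numbers $\lambda_i>0$ such that
\[
  f-\sum_{i\in J}\lambda_ig_i\in(\ker\chi)\M=\sum_{i\in I_0}(\ker\chi)\,g_i .
\]
This is a representation which is positive at $\chi$.

Next, the index set $J$ of such a representation can be replaced by any finite
$J'\supseteq J$. Indeed, write $\sum_{i\in J'\setminus J}g_i-\sum_{i\in I_0}b_i'g_i=0$
with $b_i'\in\A$, and add a small positive multiple of this relation.

A representation which is positive at $\chi$ is positive on a neighbourhood of $\chi$.
Finitely many of these neighbourhoods cover $X$. Let $J_0$ be the union of the
corresponding index sets, and let $J\supseteq J_0$ be finite. By the preceding
paragraph, each $\chi\in X$ admits a representation with index set $J$ which is
positive at $\chi$. Using compactness again, we obtain an open cover $U_1,\dots,U_s$ of
$X$ and representations $f=\sum_{i\in J}b_{ji}g_i$ which are positive on $U_j$.

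Let $\varphi_1,\dots,\varphi_s$ be a continuous partition of unity subordinate to this
cover. Then $\sum_j\varphi_j(\chi)\chi(b_{ji})>0$ for all $\chi\in X$ and $i\in J$. By
the Stone--Weierstrass theorem, $\varphi_1,\dots,\varphi_{s-1}$ can be approximated
uniformly by functions $\chi\mapsto\chi(d_j)$ with $d_j\in\A$. Put
$d_s\coloneqq1-d_1-\dots-d_{s-1}$ and $a_i\coloneqq\sum_jd_jb_{ji}$. Then
$f=\sum_{i\in J}a_ig_i$. If the approximation is good enough, then $\chi(a_i)>0$ for all
$\chi\in X$, and Proposition~\ref{archpos} completes the proof.
\end{proof}

The freedom to enlarge $J$ is what will allow us to add the reverse of each reaction.

\section{Reversible Realizations of Inward Vector Fields}\label{reversible}

Our main result is the following Positivstellensatz for vector fields.

\begin{theorem}\label{main}
For any $f\in\cL^n$, the following are equivalent:
\begin{enumerate}
\item $f$ is inward.
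\item There is a $p\in\cP$ such that $pf$ is the field of an endotactic network.
\item There is a $p\in\cP$ such that $pf$ is the field of a weakly reversible network.
\item There is a $p\in\cP$ such that $pf$ is the field of a reversible network.
\end{enumerate}
In \textup{(iv)} one can take for $p$ a product of binomials $1+x^v$, $v\in\ZZ^n$. If the
coefficients of $f$ span $\RR^n$, one can also require that the unit vectors
$e_1,\dots,e_n$ are reaction vectors.
\end{theorem}

For the proof we need an auxiliary algebra of bounded rational functions. For
$v\in\ZZ^n$ let
\[
  t_v\coloneqq\frac{x^v}{1+x^v}\in\RR(x_1,\dots,x_n).
\]
These functions satisfy
\begin{equation}\label{trel}
  t_v+t_{-v}=1,\qquad t_v=x^vt_{-v},\qquad x^yt_{z-y}=x^zt_{y-z}.
\end{equation}
From now on, $\A$ is the algebra and $\cS$ the semiring generated by all $t_v$. The
first relation shows that $\cS$ is Archimedean. The set $X=X(\A,\cS)$ contains the
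evaluations at points of $\Omega$. Its other elements describe ways of going to infinity
in $\Omega$, as the next lemma makes precise.

Each $\chi\in X$ extends to the ring
$\A_\chi\coloneqq\{a/b\mid a,b\in\A,\ \chi(b)\neq0\}$. For $y,z\in\ZZ^n$ we write
$y\preceq z$ if $x^{y-z}\in\A_\chi$. We write $y\sim z$ if $y\preceq z\preceq y$, and
$y\prec z$ if $y\preceq z$ and $y\not\sim z$.

\begin{lemma}\label{characters}
Let $\chi\in X$.
\begin{enumerate}
\item The relation $\preceq$ is a translation-invariant total preorder. We have
$v\preceq0$ if and only if $\chi(t_{-v})>0$. If $v\prec0$, then $\chi(x^v)=0$.
\item There is an $r\in\Omega$ such that $\chi(x^v)=r^v$ for all $v\sim0$.
\item Let $Y\subseteq\ZZ^n$ be finite, and let $C$ be the convex cone generated by the
vectors $z-y$ with $y,z\in Y$ and $y\preceq z$. Then $v\succeq0$ for all
$v\in C\cap\ZZ^n$. Moreover, there is an $\omega\in\RR^n$ such that, for $y,z\in Y$, we
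have $y\preceq z$ if and only if $\ip{\omega}{y}\leq\ip{\omega}{z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Since $\A_\chi$ is a ring, $\preceq$ is a translation-invariant preorder. If
$\chi(t_{-v})>0$, then $x^v=t_v/t_{-v}\in\A_\chi$. The converse follows from
$t_{-v}(1+x^v)=1$. The preorder is total because $\chi(t_v)+\chi(t_{-v})=1$. For
$v\preceq0$ we have $\chi(x^v)=\chi(t_v)/\chi(t_{-v})$. This is zero if $v\prec0$ and
positive if $v\sim0$.

(ii): The homomorphism $v\mapsto\log\chi(x^v)$ on the subgroup $\{v\sim0\}$ of $\ZZ^n$
extends to a linear functional on $\RR^n$.

(iii): If $v\in C\cap\ZZ^n$, then $kv$ is a sum of generators of $C$ for some $k\geq1$,
so $kv\succeq0$. This excludes $v\prec0$. Now choose $\omega$ in the relative interior of
the dual cone $C^*$. Then $\omega$ is nonnegative on $C$ and positive on
$C\setminus(-C)$. If $y\prec z$, then $z-y\in C\setminus(-C)$ by the first assertion.
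\end{proof}

Now fix an inward vector field $f=\sum_{y\in Y}x^yc_y\neq0$, where $Y=\supp f$. A
subspace of $\RR^n$ is called \emph{rational} if it is spanned by integer vectors. Let
$E_y$ be the smallest rational subspace containing $c_y$. We define the finitely
generated $\A$-module
\[
  \M\coloneqq\sum_{y\in Y}\A\,x^yE_y\subseteq\RR(x_1,\dots,x_n)^n .
\]
It contains $f$. By a \emph{weight} we mean a product $m=x^wt_{v_1}\cdots t_{v_k}$ with
$k\geq0$ and $w,v_1,\dots,v_k\in\ZZ^n$. Let $I$ be the set of pairs $(m,v)$, where $m$ is
a weight, $v\in\ZZ^n\setminus\{0\}$, and $mv\in\M$. For $(m,v)\in I$ put
\[
  g_{m,v}\coloneqq m\,t_{-v}\,v\in\M .
\]
The set $I$ is invariant under $(m,v)\mapsto(m,-v)$, and \eqref{trel} gives
\begin{equation}\label{grel}
  g_{m,-v}=-x^vg_{m,v},\qquad g_{m,v}-g_{m,-v}=mv .
\end{equation}
Taking $m=x^y$ and $v\in E_y$ in the second identity, we see that the $g_{m,v}$
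generate $\M$. Further pairs in $I$ are provided by the last relation in \eqref{trel}:
for $y\in Y$ and $Y'\subseteq Y$,
\begin{equation}\label{morepairs}
  x^y\Big(\prod_{z\in Y'}t_{z-y}\Big)v\in\M
  \quad\textup{for all }v\in\sum_{z\in Y'}E_z .
\end{equation}

The inward condition enters only through the following lemma.

\begin{lemma}\label{key}
Let $\chi\in X$, and let $L$ be a non-zero $\chi$-functional on $\M$ such that
$L(g_{m,v})\geq0$ for all $(m,v)\in I$. Then $L(f)>0$.
\end{lemma}

\begin{proof}
Let $r$, $C$ and $\omega$ be as in Lemma~\ref{characters}. We extend $L$ to
$\A_\chi\M$ by $L(g/b)\coloneqq L(g)/\chi(b)$. Fix $y\in Y$ and define the rational
subspaces
\[
  W\coloneqq\sum_{z\succeq y}E_z,\qquad W^+\coloneqq\sum_{z\succ y}E_z .
\]
Here and below, $z$ ranges over $Y$. If $z\succeq y$ and $v\in E_z$, then
$x^yv=x^{y-z}x^zv\in\A_\chi\M$. Hence $L_y(v)\coloneqq L(x^yv)$ defines a linear
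functional on $W$. It vanishes on $W^+$ by Lemma~\ref{characters}(i). The contribution of
the equivalence class of $y$ to $L(f)$ is
\begin{equation}\label{classsum}
  \sum_{z\sim y}L(x^zc_z)=\sum_{z\sim y}r^{z-y}L_y(c_z).
\end{equation}
It is zero if $L_y=0$. Since $L\neq0$, we have $L_y\neq0$ for some $y$. So it suffices
to prove that \eqref{classsum} is positive whenever $L_y\neq0$.

We begin by representing $L_y$ by a vector. Let $v\in W$ be a non-zero integer vector
with $v\preceq0$, and let $m\coloneqq x^y\prod_{z\succeq y}t_{z-y}$. Then $(m,v)\in I$
by \eqref{morepairs}, so
\[
  0\leq L(g_{m,v})=\chi(t_{-v})\Big(\prod_{z\succeq y}\chi(t_{z-y})\Big)L_y(v).
\]
The factors in front of $L_y(v)$ are positive by Lemma~\ref{characters}(i). Thus
$L_y(v)\geq0$. The polyhedral cone $C\cap W$ is generated by integer vectors, and these
are $\succeq0$ by Lemma~\ref{characters}(iii). Hence $-L_y$ is nonnegative on $C\cap W$.
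As $C$ is polyhedral, $(C\cap W)^*=C^*+W^\perp$. So there is a vector $u_0\in C^*$ with
$L_y=-\ip{u_0}{\cdot}$ on $W$. It belongs to the cone
\[
  D\coloneqq C^*\cap(W^+)^\perp ,
\]
and \eqref{classsum} equals $-r^{-y}\varphi(u_0)$, where
$\varphi(u)\coloneqq\sum_{z\sim y}r^z\ip{u}{c_z}$.

We claim that each $u\in D$ satisfies
\begin{equation}\label{dichotomy}
  \varphi(u)<0\qquad\textup{or}\qquad\ip{u}{c_z}=0\ \textup{ for all }z\sim y .
\end{equation}
Suppose the second alternative fails. Since $u\perp W^+$, all exponents $z$ of
$\ip{u}{f}$ satisfy $z\preceq y$, and at least one satisfies $z\sim y$. Since $u\in C^*$,
we have $\ip{u}{z}\leq\ip{u}{y}$ for $z\preceq y$, with equality for $z\sim y$. By the
choice of $\omega$ it follows that
\[
  \ini_\omega\ini_u\ip{u}{f}=\sum_{z\sim y}\ip{u}{c_z}\,x^z .
\]
Evaluating at $r$ and using \eqref{inward}, we obtain $\varphi(u)<0$. This proves
\eqref{dichotomy}. In particular, $\varphi\leq0$ on $D$.

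The cone $D$ is rational and polyhedral. Hence $u_0=\sum_j\lambda_ju_j$ with
$\lambda_j>0$ and $u_j\in D\cap\ZZ^n$. If $L_y\neq0$, then some $u_j$ is not orthogonal
to $W$, so it is not orthogonal to $E_z$ for some $z\sim y$. The hyperplane $u_j^\perp$
is rational, so the minimality of $E_z$ gives $\ip{u_j}{c_z}\neq0$. Then
$\varphi(u_j)<0$ by \eqref{dichotomy}. Therefore $\varphi(u_0)<0$, and \eqref{classsum}
is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii) are clear, and
(ii)$\Rightarrow$(i) follows from Lemma~\ref{easy}.

(i)$\Rightarrow$(iv): The zero field belongs to the empty network, so let $f\neq0$. By
Lemma~\ref{key}, Theorem~\ref{modulepos} applies to $\M$ and the family $(g_{m,v})$. We
choose the finite set $J\supseteq J_0$ invariant under $(m,v)\mapsto(m,-v)$. If the
$c_y$ span $\RR^n$, then by \eqref{morepairs} we can include in $J$ a pair $(m,e_j)$ for
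each $j$. Grouping opposite pairs and using \eqref{grel}, we obtain
\begin{equation}\label{paired}
  f=\sum_{\ell=1}^Nw_\ell\,\big(a_\ell-a_\ell'x^{v_\ell}\big)\,v_\ell
\end{equation}
with weights $w_\ell$, vectors $v_\ell\in\ZZ^n\setminus\{0\}$, and
$a_\ell,a_\ell'\in\epsilon+\cS$. Since $\cS$ is Archimedean, there is a $\lambda>0$ such
that all $\lambda-a_\ell$ and $\lambda-a_\ell'$ are in $\cS$.

Each weight and each element of $\cS$ becomes a Laurent polynomial with nonnegative
coefficients after multiplication by a product of binomials $1+x^v$. So there is one such
product $p$ for which
\[
  pw_\ell,\qquad pw_\ell(a-\epsilon),\qquad pw_\ell(\lambda-a)
\]
lie in $\cP\cup\{0\}$ for all $\ell$ and $a\in\{a_\ell,a_\ell'\}$. Then each coefficient
of $pw_\ell a$ lies between $\epsilon$ times and $\lambda$ times the corresponding
coefficient of $pw_\ell$. Thus $pw_\ell a_\ell$ and $pw_\ell a_\ell'$ belong to $\cP$ and
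have the same support $T_\ell\coloneqq\supp(pw_\ell)$. Consequently, $p$ times the
$\ell$-th summand of \eqref{paired} has the form
\[
  \sum_{z\in T_\ell}\big(k_zx^z-k_z'x^{z+v_\ell}\big)v_\ell
  \qquad\textup{with }k_z,k_z'>0 .
\]
This is the field of the reactions $z\rightleftarrows z+v_\ell$, $z\in T_\ell$. The
union of these networks is reversible and has the field $pf$.
\end{proof}

\section{Networks with One Linkage Class}\label{linkage}

The network constructed above may have many components. We now determine when a further
multiplier joins them. For a finite set $Y\subseteq\ZZ^n$, let $kY$ denote the set of
sums of $k$ elements of $Y$.

\begin{lemma}\label{join}
Let $F$ be the field and $Y$ the set of complexes of a reversible network whose
reaction vectors generate the group $\ZZ^n$. Suppose that, for each non-empty proper face
of $\conv Y$, some reaction starts in the face and ends outside it. Put
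$s\coloneqq\sum_{y\in Y}x^y$. Then $s^MF$ is the field of a connected reversible network
with the same reaction vectors for all large $M$.
\end{lemma}

\begin{proof}
The field $s^MF$ belongs to the union of the translates of the network by $MY$. This
union is reversible, and its set of complexes is $(M+1)Y$.

Consider the free commutative monoid with generators $[y]$, $y\in Y$. An element
$[y_1]+\dots+[y_k]$ has \emph{length} $k$ and \emph{value} $y_1+\dots+y_k$. Let $\equiv$
be the smallest congruence such that $[y]\equiv[y']$ for each reaction $y\to y'$, and
such that elements of equal length and equal value are congruent. Congruent elements of
length $M+1$ have values in the same component of the union. So it suffices to show that
all elements of a given large length are congruent. We say that $a$ \emph{divides} $b$ if
$a+c\equiv b$ for some $c$.

Fix $y_0\in Y$, and let $Y_0$ be the set of $y\in Y$ such that $[y]$ divides a multiple
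of $[y_0]$. Let $\Phi$ be the smallest face of $\conv Y$ which contains $Y_0$. The
barycentre of $Y_0$ lies in the relative interior of $\Phi$. Hence it is a convex
combination of all points of $Y\cap\Phi$ with positive rational coefficients. After
clearing denominators we see that each $[y]$ with $y\in Y\cap\Phi$ divides a multiple of
$\sum_{z\in Y_0}[z]$. Thus $Y_0=Y\cap\Phi$. No reaction leaves $Y_0$, so the hypothesis
forces $Y_0=Y$. It follows that every element divides a multiple of $[y_0]$.

Now let $y,z\in Y$. We can write $y-z=\sum_j(w_j'-w_j)$ with reactions $w_j\to w_j'$.
Then
\[
  [y]+\sum\nolimits_j[w_j]\equiv[z]+\sum\nolimits_j[w_j']\equiv[z]+\sum\nolimits_j[w_j].
\]
Adding the elements $\sum_j[w_j]$ for all pairs $y,z$, we obtain one element $c$ with
$[y]+c\equiv[z]+c$ for all $y,z\in Y$. So the class of $c+b$ depends only on the length
of $b$. Every element of large length contains a large multiple of some $[y_0]$, and is
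therefore divisible by $c$. This proves the assertion.
\end{proof}

\begin{theorem}\label{connected}
For any $f\in\cL^n$, the following are equivalent:
\begin{enumerate}
\item $f$ is inward, and for all $u\neq0$ we have $\ip{u}{f}\neq0$ and
$\deg_u\ip{u}{f}=\deg_uf$.
\item There is a $p\in\cP$ such that $pf$ is the field of a full strongly endotactic
network.
\item There is a $p\in\cP$ such that $pf$ is the field of a full connected reversible
network.
\end{enumerate}
In \textup{(iii)} one can require that the reaction vectors generate $\ZZ^n$.
\end{theorem}

\begin{proof}
Condition (i) is not affected by multiplication with an element of $\cP$.

(iii)$\Rightarrow$(ii): Let $u\neq0$. The function $\ip{u}{\cdot}$ is not constant on the
complexes. Since the network is connected and reversible, some reaction leaves the set of
complexes where it is maximal.

(ii)$\Rightarrow$(i): This follows from Lemma~\ref{easy}(i) and (ii).

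(i)$\Rightarrow$(iii): The coefficients of $f$ span $\RR^n$. By Theorem~\ref{main}, some
multiple $F=pf$ is the field of a reversible network whose reaction vectors generate
$\ZZ^n$. Let $Y$ be its set of complexes. A non-empty proper face of $\conv Y$ is the set
where $\ip{u}{\cdot}$ is maximal for some $u\neq0$. By Lemma~\ref{easy}(iii), this
maximum is $\deg_uF$, which equals $\deg_u\ip{u}{F}$. So some reaction $y\to y'$ starts
in the face and has $\ip{u}{y'-y}\neq0$. Now Lemma~\ref{join} applies.
\end{proof}

\section{Sets of Positive Steady States}\label{states}

\begin{definition}
A non-zero $h\in\cL$ is \emph{positive at infinity} if $(\ini_\omega h)(r)>0$ for all
$\omega\neq0$ and $r\in\Omega$.
\end{definition}

\begin{theorem}\label{steady}
For any subset $Z\subseteq\Omega$, the following are equivalent:
\begin{enumerate}
\item $Z$ is non-empty and $Z=\{r\in\Omega\mid h(r)=0\}$ for some $h\in\cL$ which is
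positive at infinity.
\item $Z$ is the set of positive steady states of a full connected reversible network.
\item $Z$ is the set of positive steady states of a full weakly reversible network.
\item $Z$ is the set of positive steady states of a full endotactic network.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): Choose a point $a\in Z$ and put
\begin{equation}\label{gfield}
  g=(g_1,\dots,g_n),\qquad g_j\coloneqq\frac{a_j}{x_j}-\frac{x_j}{a_j}.
\end{equation}
The only zero of $g$ in $\Omega$ is $a$, so $Z$ is the zero set of $hg$ in $\Omega$. The
support of $g$ is $\{\pm e_1,\dots,\pm e_n\}$, and the coefficient of $x^y$ is a negative
multiple of $y$. Hence $-\ip{u}{\ini_ug}\in\cP$ for $u\neq0$. Further,
$\ini_\omega\ini_uh=\ini_{u+\epsilon\omega}h$ is positive on $\Omega$. So $hg$ satisfies
condition (i) of Theorem~\ref{connected}, and (ii) follows.

The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear.

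(iv)$\Rightarrow$(i): Let $F$ be the field of the network. Then $Z\neq\emptyset$ by
Theorem~\ref{main} and Proposition~\ref{existence}. By Lemma~\ref{easy}, $F$ is inward
and $\ip{u}{F}\neq0$ for $u\neq0$. For $\omega\in\RR^n$ consider the cone
\[
  \sigma_\omega\coloneqq\big\{u\in\RR^n\ \big|\ \ip{u}{y-z}\geq0
  \textup{ whenever }y,z\in\supp F\textup{ and }\ip{\omega}{y-z}\geq0\big\}.
\]
It contains $\omega$, and there are only finitely many such cones. Let $U$ be a finite
set of non-zero vectors which contains generators of each of them. For $u\in U$ let
$s_u$ be the sum of the monomials $x^y$ with $y\in\supp\ip{u}{F}$, and put
\[
  h\coloneqq\sum_{u\in U}\ip{u}{F}^2\prod_{u'\in U\setminus\{u\}}s_{u'}^2 .
\]
Since $U$ spans $\RR^n$, the zero set of $h$ in $\Omega$ is $Z$.

Let $\omega\neq0$. All summands of $h$ have the same $\omega$-degree, and their initial
forms are squares. Choose $u\in U\cap\sigma_\omega$. Then
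$\ini_\omega\ip{u}{F}=\ini_\omega\ini_u\ip{u}{F}$, which has no zero in $\Omega$ by
\eqref{inward}. Hence $\ini_\omega h$ is the sum of the initial forms of the summands,
and it is positive on $\Omega$.
\end{proof}

Condition (i) is strictly stronger than compactness.

\begin{example}
Let $q\coloneqq(x_2-1)^2+x_1^2(x_1-1)(x_1-2)$. Its zero set $Z$ in $(0,\infty)^2$ is a
smooth compact oval. Since $q$ is irreducible and $Z$ is infinite, each $h\in\cL$ which
vanishes on $Z$ is a multiple of $q$. For $\omega=(-1,0)$ we have
$\ini_\omega q=(x_2-1)^2$, so no such $h$ is positive at infinity. Thus $Z$ is not the
set of positive steady states of a full weakly reversible network.
\end{example}

This obstruction depends on the embedding. To see this we use a simple criterion.

\begin{lemma}\label{simplex}
Let $h\in\RR[x_1,\dots,x_n]$ have degree $d>0$. Suppose that $h$ is positive on the
boundary of $\Omega$ and that its homogeneous part $h_d$ of degree $d$ is positive on
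$\overline\Omega\setminus\{0\}$. Then $h$ is positive at infinity.
\end{lemma}

\begin{proof}
The convex hull of $\supp h$ is the simplex with vertices $0,de_1,\dots,de_n$. So for
$\omega\neq0$ the form $\ini_\omega h$ arises either from $h$ by setting at least one
variable to zero, or from $h_d$ by setting fewer than $n$ variables to zero.
\end{proof}

\begin{corollary}\label{universal}
Each non-empty compact real algebraic set $V\subseteq\RR^{n-1}$ is biregularly
isomorphic to the set of positive steady states of a full connected reversible network
with $n$ species.
\end{corollary}

\begin{proof}
Let $V$ be the zero set of a polynomial $k$. Stereographic projection from $-e_n$ is the
map $\xi\mapsto(\xi_1,\dots,\xi_{n-1})/(1+\xi_n)$ on the unit sphere. Let $V'$ be the
preimage of $V$, and let $K$ be the polynomial obtained by substituting this map into $k$
and multiplying by a power of $1+\xi_n$. For $N>\deg K$ put
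$H\coloneqq K^2+(|\xi|^2-1)^{2N}$. The real zeros of $H$ are the points of $V'$ and
possibly $-e_n$.

Since $V'$ is compact, there is a $\delta>0$ such that $\xi_n\geq2\delta-1$ on $V'$.
Translation by $b\coloneqq(2,\dots,2,1-\delta)$ moves $V'$ into $\Omega$ and $-e_n$
outside $\overline\Omega$. By Lemma~\ref{simplex}, $H(x-b)$ is positive at infinity. Now
apply Theorem~\ref{steady}.
\end{proof}

The fields constructed so far have a common factor, as do those in \cite{bcy}. Such a
factor is forced if it divides every Laurent polynomial that vanishes on $Z$. For
$n\geq3$ this is the only restriction.

\begin{proposition}\label{coprime}
Let $n\geq3$ and let $Z$ satisfy the conditions of Theorem~\ref{steady}. Suppose that no
irreducible element of $\cL$ divides all Laurent polynomials which vanish on $Z$. Then
$Z$ is the set of positive steady states of a full connected reversible network with
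complexes in $\NN_0^n$ such that the components of its field have no non-constant common
divisor in $\RR[x_1,\dots,x_n]$.
\end{proposition}

\begin{proof}
Let $h$ be as in Theorem~\ref{steady}(i) and $g$ as in \eqref{gfield}. Applying the proof
of that theorem to $h^2$, we obtain a connected reversible network with field $F=ph^2g$
whose reaction vectors generate $\ZZ^n$. Let $Y$ be its set of complexes and
$s\coloneqq\sum_{y\in Y}x^y$. By prime avoidance there is a $q\in\cL$ which vanishes on
$Z$ and is coprime to $sph$. Put $G\coloneqq q^2(g_1,2g_2,\dots,ng_n)$.

Each point $z\in\supp G$ is a difference $a_z-b_z$ with $a_z,b_z\in k_zY$ for some
$k_z$. Let
\[
  k\coloneqq\sum_zk_z,\qquad w\coloneqq\sum_zb_z+\sum_{y\in Y}y,\qquad
  M\coloneqq k+|Y|-1 .
\]
Then $w+\supp G\subseteq y+MY$ for every $y\in Y$. The field $s^MF$ belongs to the union
of the translates of the network by $MY$. This union is connected, because the summands
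of a point of $(M+1)Y$ can be changed one at a time. At each point of $w+\supp G$ there
starts a translate of every original reaction, and the vectors of these reactions span
$\RR^n$. Hence, for small $\delta>0$, the field
\[
  F'\coloneqq s^MF+\delta x^wG
\]
is obtained from $s^MF$ by a small change of the rate constants.

The components of $F'$ are $h_jg_j$, where $h_j\coloneqq s^Mph^2+j\delta x^wq^2$. Each
$h_j$ has the zero set $Z$ in $\Omega$, and hence so does $F'$. The $h_j$ are pairwise
coprime by the choice of $q$, and so are the $g_j$. Therefore an irreducible element of
$\cL$ divides at most two components of $F'$. Finally, we translate the network so that
each coordinate has minimum $0$ on the complexes. By Lemma~\ref{easy}(iii), no variable
then divides all components.
\end{proof}

\begin{example}
Let $q_1\coloneqq|x-(2,2,2)|^2-1$ and $q_2\coloneqq x_3-2$. These polynomials are
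coprime, and $q_1^2+q_2^2$ is positive at infinity by Lemma~\ref{simplex}. Hence the
circle $q_1=q_2=0$ is the set of positive steady states of a full connected reversible
network whose right-hand sides have no common factor.
\end{example}

\section{An Example and Consequences for the Dynamics}\label{applications}

The multiplier in Theorem~\ref{main} is needed already for linear vector fields.

\begin{example}
Consider the cycle $e_1\to e_2\to e_3\to e_1$ with unit rate constants. Its field is
$f=\sum_ix_i(e_{i+1}-e_i)$, with indices modulo $3$. By Lemma~\ref{easy}(iii), a
reversible network with this field could only have the complexes $e_1,e_2,e_3$. Comparing
coefficients shows that it would be the cycle itself, so there is no such network.

Now let $p\coloneqq(x_1+x_2+x_3)^2$ and
$N\coloneqq2(x_1x_2^2+x_2x_3^2+x_3x_1^2+x_1x_2x_3)$. Since the three reaction vectors sum
to zero, $pf=\sum_i(x_ip-N)(e_{i+1}-e_i)$. For $(a,b,c)=(x_i,x_{i+1},x_{i+2})$ we have
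\[
  ap-N=a\,(a^2+3ab+c^2)-b\,(a^2+ab+2c^2).
\]
The two quadratic factors have positive coefficients and the same support. So $pf$ is the
field of nine reversible pairs of reactions.
\end{example}

For $p\in\cP$, the equations $\dot x=f(x)$ and $\dot x=p(x)f(x)$ have the same oriented
orbits in $\Omega$. If both are fields of endotactic networks, then the stoichiometric
subspaces agree by Lemma~\ref{easy}(i). So Theorem~\ref{main} and
Proposition~\ref{existence} yield the following.

\begin{corollary}\label{transfer}
For each endotactic mass-action system there is a reversible one with the same species,
the same compatibility classes and the same oriented orbits in $\Omega$. In particular,
each compatibility class of an endotactic system contains a positive steady state.
\end{corollary}

\begin{remark}
By Corollary~\ref{transfer}, a statement about orbits holds for all endotactic systems as
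soon as it holds for all reversible ones. For instance, the preprint \cite{openai}
states that each compatibility class of a weakly reversible system contains a compact
convex forward-invariant set which every trajectory in the class enters in finite time.
This property depends only on the oriented orbits. It therefore passes to endotactic
systems with constant rates, whose permanence was conjectured in \cite{cnp}. Our theorems
do not depend on \cite{openai}.
\end{remark}

\begin{remark}
Fix the reactions of an endotactic network, say $m$ in number, and a compact set
$K\subseteq(0,\infty)^m$ of vectors of rate constants. For small $\delta>0$, the set $K$
lies in the interior of the simplicial cone generated by the positive vectors
$e_j+\delta(1,\dots,1)$ of $\RR^m$. Apply Theorem~\ref{main} to each of these $m$ vectors
and multiply the resulting factors. This gives one multiplier $p$ and one set of
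reversible reactions which serve for all of $K$. The new rate constants are linear
functions of the old ones.
\end{remark}

Our last result shows that reversibility does not restrict the polynomial dynamics on an
invariant sphere, or on any other smooth set from Theorem~\ref{steady}.

\begin{corollary}
Let $Z$ satisfy the conditions of Theorem~\ref{steady}, and let $f_0\in\cL^n$ be
arbitrary. Then there are a $p\in\cP$ and a full connected reversible network whose field
agrees with $pf_0$ on $Z$. If $Z$ is a smooth submanifold and $f_0$ is tangent to it, then
$Z$ is invariant for this network and its orbits on $Z$ are those of $f_0$.
\end{corollary}

\begin{proof}
Let $h$ be as in Theorem~\ref{steady}(i), let $g$ be as in \eqref{gfield}, and let
$s\coloneqq\sum_j(x_j+x_j^{-1})$. The field $f\coloneqq f_0+s^Nhg$ agrees with $f_0$ on
$Z$. Since $\deg_us=\max_j|u_j|$, we can choose $N$ so large that
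$\ini_uf=\ini_u(s^Nhg)$ for all $u\neq0$. Then $f$ satisfies condition (i) of
Theorem~\ref{connected}, because $s^Nhg$ does.
\end{proof}

\end{document}
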